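\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\conv}{\operatorname{conv}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp affine invariant local dual Loomis-Whitney inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the best constant in the restricted dual Loomis-Whitney inequality of Alonso-Guti\'errez, Bernu\'es, Brazitikos and Carbery, for every basis and every weighted uniform cover, and we describe the extremal bodies. This proves a conjecture of Al\'ias, Gonz\'alez Merino and Mar\'in Gimeno. For centred convex bodies we obtain a second sharp inequality, with equality for simplices, which gives the optimal exponential rate in a theorem of Brazitikos, Giannopoulos and Liakopoulos. Both results come from functional inequalities that hold for arbitrary Brascamp-Lieb data.
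\end{abstract}

\maketitle

\section{Introduction and notation}

The inequalities of Loomis and Whitney \cite{LW} and of Bollob\'as and Thomason \cite{BT} bound the volume of a set from above by a product of volumes of coordinate projections. For convex bodies (compact convex sets with interior points) coordinate sections give bounds from below. The first of these is due to Meyer \cite{M}: if $K\subseteq\R^n$ is a convex body and $\{e_i\}_{i=1}^n$ is an orthonormal basis, then
\begin{equation}\label{eq:Meyer}
|K|^{n-1}\geqslant\frac{n!}{n^n}\prod_{i=1}^n|K\cap e_i^\perp|.
\end{equation}
Liakopoulos \cite{L} extended \eqref{eq:Meyer} to all uniform covers of $[n]=\{1,\dots,n\}$. This paper is about the \emph{restricted}, or \emph{local}, problem, in which only a part of $[n]$ is covered.

We use the notation of \cite{ABBC}. Fix a basis $\{w_i\}_{i=1}^n$ of $\R^n$ and a set $S\subseteq[n]$ with $d$ elements. Subsets $S_1,\dots,S_m$ of $S$ form a \emph{uniform cover of $S$ with weights} $p_1,\dots,p_m>0$ if $\sum_jp_j\chi_{S_j}=\chi_S$. We take every $S_j$ to be different from $\emptyset$ and from $S$, since these two sets only contribute trivial factors. Put
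\begin{gather*}
H=\spn\{w_i:i\in S\},\qquad H_j=\spn\{w_i:i\in S_j\},\\
\widetilde H_j=\spn\{w_i:i\in S\setminus S_j\},\qquad d_j=|S_j|,\qquad \widetilde d_j=d-d_j,\qquad p=\sum_{j=1}^mp_j,\\
BL_1=\frac{\prod_{j=1}^m|\wedge_{i\in S\setminus S_j}w_i|^{p_j}}{|\wedge_{i\in S}w_i|^{p-1}},\qquad
BL_2=\frac{\prod_{j=1}^m|\wedge_{i\in S_j}w_i|^{p_j}}{|\wedge_{i\in S}w_i|}.
\end{gather*}
Here $|\wedge_iw_i|$ is the volume of the parallelepiped with edges $w_i$, so $BL_1=BL_2=1$ for an orthonormal basis. Note that $\sum_jp_jd_j=d$ and $p>1$. For a linear subspace $E$ we write
$$
M_K(E)=\max_{z\in\R^n}|K\cap(z+E)|.
$$
The volume of a section is always taken in the dimension of the subspace, and in dimension $0$ a point has volume $1$.

The restricted problem was raised by Brazitikos, Giannopoulos and Liakopoulos \cite[Theorem 1.3]{BGL}. For an orthonormal basis, equal weights and a centred body $K$ (one whose centroid is the origin) they showed that
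\begin{equation}\label{eq:BGL}
|K\cap H^\perp||K|^{p-1}\geqslant\frac{\prod_{j=1}^md_j^{p_jd_j}}{(c_0d)^d}\prod_{j=1}^m|K\cap H_j^\perp|^{p_j},
\end{equation}
where $c_0$ is an absolute constant. Alonso-Guti\'errez, Bernu\'es, Brazitikos and Carbery \cite{ABBC} then treated arbitrary bases and weights. From an affine invariant form of Finner's inequality they derived global and restricted estimates, both for projections and for sections. Three of these four estimates \cite[Theorems 1.4--1.6]{ABBC} have optimal constants. The fourth \cite[Theorem 1.7]{ABBC} says, in one of its equivalent forms, that every convex body satisfies
\begin{equation}\label{eq:ABBC}
M_K(H^\perp)^{p-1}|K|\geqslant\frac1{BL_2}\cdot\frac{\prod_{j=1}^md_j^{p_jd_j}}{d^d}\prod_{j=1}^m|K\cap(H_j\oplus H^\perp)|^{p_j}.
\end{equation}

The best constant in \eqref{eq:ABBC} has been found for special covers, with an orthonormal basis. Partitions of $S$ into two sets were settled in \cite{AAGJV}. Al\'ias, Gonz\'alez Merino and Mar\'in Gimeno \cite[Theorem 1.2]{AGM} settled the covers with equal weights that can be split into partitions of $S$. They conjectured that the same constant is valid for all covers with equal weights \cite[Conjecture 1.4]{AGM}. The basic case left open is the restricted form of \eqref{eq:Meyer},
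\begin{equation}\label{eq:localMeyer}
M_K(H^\perp)|K|^{d-1}\geqslant\frac{d!}{d^d}\prod_{i\in S}|K\cap e_i^\perp|,\qquad 3\leqslant d<n,
\end{equation}
which they obtained for unconditional bodies with the smaller constant $d!/n^d$ \cite[Theorem 1.3]{AGM}.

Our first theorem proves the conjecture for all bases and weights. It also allows each section to be translated separately. To state the equality case, say that two indices of $S$ are equivalent if they belong to the same sets $S_j$. Let $A_1,\dots,A_r$ be the equivalence classes and let $F_\alpha=\spn\{w_i:i\in A_\alpha\}$. A convex body $C\subseteq H$ \emph{splits} if $C=\conv(C_1\cup\dots\cup C_r)$, where each $C_\alpha$ is a convex body in $F_\alpha$ containing the origin, possibly on its boundary.

\begin{thm}\label{thm:main}
Every convex body $K\subseteq\R^n$ satisfies
\begin{align}
\label{eq:a}M_K(H^\perp)^{p-1}|K|&\geqslant\frac1{BL_2}\cdot\frac{\prod_{j=1}^m(d_j!)^{p_j}}{d!}\prod_{j=1}^mM_K(H_j\oplus H^\perp)^{p_j},\\
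\label{eq:b}M_K(H^\perp)^{p-1}|K|&\geqslant\frac1{BL_1}\cdot\frac{\prod_{j=1}^m(d_j!)^{p_j}}{d!}\prod_{j=1}^mM_K(\widetilde H_j^\perp)^{p_j},\\
\label{eq:c}M_K(H^\perp)|K|^{p-1}&\geqslant\frac1{BL_1}\cdot\frac{\prod_{j=1}^m(\widetilde d_j!)^{p_j}}{(d!)^{p-1}}\prod_{j=1}^mM_K(\widetilde H_j\oplus H^\perp)^{p_j},\\
\label{eq:d}M_K(H^\perp)|K|^{p-1}&\geqslant\frac1{BL_2}\cdot\frac{\prod_{j=1}^m(\widetilde d_j!)^{p_j}}{(d!)^{p-1}}\prod_{j=1}^mM_K(H_j^\perp)^{p_j}.
\end{align}
For every $n$, every basis and every cover these constants are optimal, even when each $M_K(E)$ on the right is replaced by $|K\cap E|$. After this replacement, equality holds in \eqref{eq:a} if and only if
\begin{equation}\label{eq:extremal}
K=\{x+Tx:x\in C\}+L,
\end{equation}
where $C\subseteq H$ splits, $T\colon H\to H^\perp$ is linear and $L$ is a convex body in $H^\perp$.
\end{thm}

\begin{rmk}
The sequence $(l!)^{1/l}/l$ is strictly decreasing, so the constant in \eqref{eq:a} is strictly larger than the one in \eqref{eq:ABBC} for every cover. Conjecture 1.4 of \cite{AGM}, and in particular \eqref{eq:localMeyer}, is contained in \eqref{eq:d}. The choice $S=[n]$ gives back \cite[Theorem 1.6]{ABBC}.
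\end{rmk}

For a centred body one wants $|K\cap H^\perp|$ on the left, as in \eqref{eq:BGL}. The route indicated in \cite{ABBC} goes through Fradelizi's inequality \cite{F},
\begin{equation}\label{eq:Fradelizi}
M_K(H^\perp)\leqslant\left(\frac{n+1}{n-d+1}\right)^{n-d}|K\cap H^\perp|.
\end{equation}
This loses a factor, because \eqref{eq:Fradelizi} is sharp for cones while the bodies \eqref{eq:extremal} are cylinders. A different argument gives the exact constant. For an integer $k\geqslant0$ let
$$
\gamma_k=\left(\frac{k+1}{k+d+1}\right)^{k(p-1)}\frac{\prod_{j=1}^m((k+d_j)!)^{p_j}}{(k!)^{p-1}(k+d)!}.
$$

\begin{thm}\label{thm:centred}
Every centred convex body $K\subseteq\R^n$ satisfies
\begin{equation}\label{eq:centred}
|K\cap H^\perp|^{p-1}|K|\geqslant\frac{\gamma_{n-d}}{BL_2}\prod_{j=1}^mM_K(H_j\oplus H^\perp)^{p_j}.
\end{equation}
For every $n$, every basis and every cover, equality is attained by a simplex. The inequality remains true with $e^{-d(p-1)}$ in place of $\gamma_{n-d}$, and we also have
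\begin{equation}\label{eq:centredfree}
|K\cap H^\perp||K|^{p-1}\geqslant\frac{e^{-d}}{BL_2}\prod_{j=1}^mM_K(H_j^\perp)^{p_j}.
\end{equation}
\end{thm}

\begin{rmk}
The constant in \eqref{eq:centred} exceeds the one given by \eqref{eq:a} and \eqref{eq:Fradelizi} by the factor $\binom nd^{-1}\prod_j\binom{n-d+d_j}{d_j}^{p_j}$. Inequality \eqref{eq:centredfree} shows that in \eqref{eq:BGL} one may take $c_0=e$ and also delete the factor $\prod_j(d_j/d)^{p_jd_j}$. For instance, for an orthonormal basis,
$$
\prod_{i\in S}|K\cap e_i^\perp|\leqslant e^d\,|K\cap H^\perp||K|^{d-1}.
$$
Here \cite{BGL} gives the constant $(c_0d)^d$, and \cite{ABBC} together with \eqref{eq:Fradelizi} gives a constant of order $e^{2d}$. The product of a cross-polytope in $H$ and a cube in $H^\perp$ shows that the constant is at least $d^d/d!\geqslant e^{d-1}/\sqrt d$. So the base $e$ is optimal even when all the sections pass through the centroid. Proposition \ref{prop:rate} shows the same for other covers. We do not determine the subexponential factor in this last version of the problem.
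\end{rmk}

The subspaces need not be generated by a basis. Let $H\subseteq\R^n$ be any subspace of dimension $d$. By a \emph{datum} in $H$ we mean subspaces $H_j\subseteq H$ of dimensions $1\leqslant d_j<d$ and weights $p_j>0$, with $\sum_jp_jd_j=d$, such that the best constant $BL$ in the Brascamp-Lieb inequality
$$
\int_H\prod_{j=1}^mf_j^{p_j}(P_{H_j}x)\,dx\leqslant BL\prod_{j=1}^m\left(\int_{H_j}f_j\right)^{p_j},\qquad f_j\geqslant0,
$$
is finite. As usual $P_E$ is the orthogonal projection onto $E$, and again $p=\sum_jp_j$. A basis and a cover give a datum with $BL=BL_2$ \cite[Theorem 1.3]{ABBC}. A decomposition of the identity $\sum_jp_jP_{H_j}=P_H$ gives a datum with $BL=1$ \cite{Bar}.

\begin{thm}\label{thm:general}
For every datum in $H$ and every convex body $K\subseteq\R^n$,
\begin{equation}\label{eq:general1}
M_K(H^\perp)^{p-1}|K|\geqslant\frac1{BL}\cdot\frac{\prod_{j=1}^m(d_j!)^{p_j}}{d!}\prod_{j=1}^m|K\cap(H_j\oplus H^\perp)|^{p_j}.
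\end{equation}
If $K$ is centred, then also
\begin{equation}\label{eq:general2}
|K\cap H^\perp|^{p-1}|K|\geqslant\frac{\gamma_{n-d}}{BL}\prod_{j=1}^m|K\cap(H_j\oplus H^\perp)|^{p_j}.
\end{equation}
\end{thm}

\begin{rmk}
In this generality the sections cannot be translated separately. Let $n=d=2$, let $K$ be an equilateral triangle of side $1$, and let $H_1,H_2,H_3$ be parallel to its sides, with weights $2/3$. Then $BL=1$ and $M_K(H_j)=1$, but $|K|=\sqrt3/4<1/2$.
\end{rmk}

Section \ref{sec:prelim} collects the known results that we need, together with two reductions. In Section \ref{sec:restricted} we prove a sharp inequality for log-concave functions and deduce Theorem \ref{thm:main} and \eqref{eq:general1}. The argument in \cite{AGM} works with level sets. We instead replace the function by one convex body, which controls its integrals over subspaces of all dimensions at once. In Section \ref{sec:centred} we prove an inequality for powers of concave functions and deduce Theorem \ref{thm:centred} and \eqref{eq:general2}.

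\section{Preliminaries}\label{sec:prelim}

\subsection{Log-concave functions}

Let $\mathcal F(H)$ be the class of upper semicontinuous log-concave functions $f\colon H\to[0,\infty)$ with $0<\int_Hf<\infty$. Such a function is continuous in the interior of its support and satisfies $f(x)\leqslant Ae^{-B|x|}$ for some $A,B>0$ \cite[Lemma 2.2.1]{BGVV}. Two members of $\mathcal F(H)$ that agree almost everywhere agree everywhere, because a closed convex function is determined by its values in the interior of its domain. By Pr\'ekopa's theorem, marginals of log-concave functions are log-concave.

We call $g\colon H\to[0,\infty)$ a \emph{profile with base} $C$ if $C\subseteq H$ is a convex body and $g$ is upper semicontinuous, concave on $C$, zero outside $C$ and not identically zero. Its subgraph
$$
D_g=\{(x,y)\in C\times\R:0\leqslant y\leqslant g(x)\}
$$
is then a convex body in $H\times\R$.

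The \emph{section function} of a convex body $K\subseteq\R^n$ is $f_K(x)=|K\cap(x+H^\perp)|$, $x\in H$. It belongs to $\mathcal F(H)$. If $k=n-d\geqslant1$, then $f_K^{1/k}$ is a profile with base $P_HK$, by the Brunn-Minkowski inequality. For $z\in H$ and a subspace $E\subseteq H$,
\begin{equation}\label{eq:dictionary}
\|f_K\|_\infty=M_K(H^\perp),\qquad\int_{z+E}f_K=|K\cap(z+(E\oplus H^\perp))|.
\end{equation}

\subsection{The reverse Brascamp-Lieb inequality}

Part (i) of the next theorem is due to Barthe \cite[Theorem 1]{Bar}. Part (ii) is a special case of a theorem of B\"or\"oczky, Kalantzopoulos and Xi \cite[Theorem 4]{BKX}; in their terminology the $F_\alpha$ are the independent subspaces and the dependent subspace is $\{0\}$.

\begin{thm}\label{thm:Barthe}
Fix a datum in $H$. Let $G\colon H\to[0,\infty)$ and $f_j\colon H_j\to[0,\infty)$ be integrable, with $G(\sum_jp_jx_j)\geqslant\prod_jf_j(x_j)^{p_j}$ for all $x_j\in H_j$.
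\begin{enumerate}
\item[(i)] We have $\int_HG\geqslant BL^{-1}\prod_j(\int_{H_j}f_j)^{p_j}$.
\item[(ii)] Suppose that the datum comes from an orthonormal basis and a cover, and that equality holds in {\rm(i)} with both sides positive. Then each $f_j$ agrees almost everywhere with a product of integrable functions of the separate variables $P_{F_\alpha}x$, $A_\alpha\subseteq S_j$.
\end{enumerate}
\end{thm}

Let $C\subseteq H$ be a convex body containing the origin. Its Minkowski functional $\|\cdot\|_C$, which may take the value $\infty$, is subadditive and positively homogeneous, and $\int_Ee^{-\|x\|_C}dx=(\dim E)!\,|C\cap E|$ for every subspace $E\subseteq H$. As in \cite{L} and \cite{ABBC}, part (i) applied to $e^{-\|\cdot\|_C}$ and its restrictions gives the global inequality
\begin{equation}\label{eq:global}
|C|\geqslant\kappa\prod_{j=1}^m|C\cap H_j|^{p_j},\qquad\text{where }\ \kappa=\frac1{BL}\cdot\frac{\prod_{j=1}^m(d_j!)^{p_j}}{d!}.
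\end{equation}

\subsection{Ball's bodies}

For $f\in\mathcal F(H)$ and a unit vector $\theta\in H$ let
$$
\rho_f(\theta)=\left(d\int_0^\infty t^{d-1}f(t\theta)\,dt\right)^{1/d},\qquad B_f=\{t\theta:|\theta|=1,\ 0\leqslant t\leqslant\rho_f(\theta)\}.
$$
Ball \cite{Ball} proved that $B_f$ is convex if $f(0)>0$; see \cite[Theorem 2.5.5]{BGVV} for functions that are not even. We need to allow $f(0)=0$ as well.

\begin{lemma}\label{lem:Ball}
For every $f\in\mathcal F(H)$, the set $B_f$ is a convex body containing the origin, and $|B_f|=\int_Hf$.
\end{lemma}

\begin{proof}
Suppose that $f(x)\leqslant Ae^{-B|x|}$. For integers $l\geqslant B$ let $f_l(x)=\sup_yf(y)e^{-l|x-y|}$. These functions are log-concave, positive everywhere and bounded by $Ae^{-B|x|}$, so each $B_{f_l}$ is a convex body. Since $f$ is bounded and upper semicontinuous, $f_l$ decreases to $f$ pointwise. By dominated convergence $\rho_{f_l}$ decreases to $\rho_f$. Hence $B_f=\bigcap_lB_{f_l}$ is compact and convex. Polar coordinates give $|B_f|=\int_Hf>0$.
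\end{proof}

\subsection{Two reductions}\label{subsec:reductions}

In this subsection the datum comes from a basis and a cover. The first reduction adapts the symmetrisation step of Meyer \cite{M}. We apply it to the subgraph of the profile, since symmetrising $K$ itself could increase $M_K(H^\perp)$.

\begin{lemma}\label{lem:Steiner}
For every profile $g$ there is a profile $g^*$, whose base contains the origin, such that $\|g^*\|_\infty=\|g\|_\infty$ and, for all $a>0$, $z\in H$ and $1\leqslant j\leqslant m$,
$$
\int_H(g^*)^a=\int_Hg^a,\qquad\int_{H_j}(g^*)^a\geqslant\int_{z+H_j}g^a.
$$
\end{lemma}

\begin{proof}
The statement is invariant under linear isomorphisms of $H$, so assume that $w_i=e_i$, $i\in S$, are orthonormal. Let $\sigma_i$ be Steiner symmetrisation with respect to $e_i^\perp$, let $Q\subseteq H$ be compact and convex, and let $z'=z-\langle z,e_i\rangle e_i$. We claim that
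$$
|\sigma_iQ\cap(z'+H_j)|\geqslant|Q\cap(z+H_j)|.
$$
If $i\in S_j$, then $z'+H_j=z+H_j$ is a union of lines parallel to $e_i$, and the two sides are equal. If $i\notin S_j$, then $\sigma_iQ$ contains the projection of $Q\cap(z+H_j)$ onto $e_i^\perp$, which is a translate of that set lying in $z'+H_j$. This proves the claim.

Let $Q^*$ be the result of applying all the $\sigma_i$, $i\in S$, in a fixed order. Then $Q^*$ is convex and origin-symmetric, $|Q^*|=|Q|$, and $|Q^*\cap H_j|\geqslant|Q\cap(z+H_j)|$ for all $z\in H$.

Now apply the same symmetrisations to $D_g\subseteq H\times\R$. The slice $Q_y$ of $D_g$ at height $y\in[0,\|g\|_\infty]$ is replaced by $Q_y^*$, and these sets still decrease with $y$. So the resulting convex body is the subgraph of a profile $g^*$ with base $Q_0^*$ and the same maximum as $g$. It remains to integrate the relations between $Q_y$ and $Q_y^*$ against $ay^{a-1}dy$.
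\end{proof}

The second reduction is taken from \cite{ABBC}, and shows that \eqref{eq:a}--\eqref{eq:d} are forms of one statement. Let $\{v_i\}_{i\in S}$ be the basis of $H$ dual to $\{w_i\}_{i\in S}$. Then $\spn\{v_i:i\in S_j\}\oplus H^\perp=\widetilde H_j^\perp$. Jacobi's identity for the minors of an inverse Gram matrix gives
$$
|\wedge_{i\in U}v_i|=\frac{|\wedge_{i\in S\setminus U}w_i|}{|\wedge_{i\in S}w_i|},\qquad U\subseteq S.
$$
So the constant $BL_2$ of the dual basis is $BL_1$, and passing to the dual basis turns \eqref{eq:a} into \eqref{eq:b}. Next, the sets $S\setminus S_j$ form a uniform cover of $S$ with weights $p_j/(p-1)$, whose sum is $1+\frac1{p-1}$. Writing \eqref{eq:a} and \eqref{eq:b} for this cover and raising to the power $p-1$ gives \eqref{eq:c} and \eqref{eq:d}. Both operations are involutions, so they preserve the optimality of the constants.

\section{Restricted dual Loomis-Whitney inequalities}\label{sec:restricted}

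We begin by comparing the sections of $B_f$ with the integrals of $f$. On each ray this is a classical comparison of moments (see \cite{MP} and \cite[Chapter 2]{BGVV}). We include the proof because its equality case is needed.

\begin{lemma}\label{lem:sections}
Let $f\in\mathcal F(H)$ with $f\leqslant1$, and let $E\subseteq H$ be a subspace of dimension $1\leqslant l<d$. Then $|B_f\cap E|\geqslant\int_Ef$. If both sides are equal and positive, then $f|_E$ is the characteristic function of a convex body in $E$ containing the origin.
\end{lemma}

\begin{proof}
For a unit vector $\theta\in E$ define $R=R(\theta)\geqslant0$ by $R^l=l\int_0^\infty t^{l-1}f(t\theta)\,dt$. Then $\int_0^\infty t^{l-1}(f(t\theta)-\chi_{[0,R]}(t))\,dt=0$, and therefore
$$
\frac{\rho_f(\theta)^d-R^d}{d}=\int_0^\infty t^{l-1}\big(t^{d-l}-R^{d-l}\big)\big(f(t\theta)-\chi_{[0,R]}(t)\big)\,dt.
$$
The integrand is non-negative because $0\leqslant f\leqslant1$. Thus $\rho_f(\theta)\geqslant R(\theta)$, and equality forces $f(t\theta)=\chi_{[0,R]}(t)$ for almost every $t>0$. Integrating over the unit sphere of $E$,
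$$
|B_f\cap E|=\frac1l\int\rho_f(\theta)^l\,d\theta\geqslant\frac1l\int R(\theta)^l\,d\theta=\int_Ef.
$$

Suppose that both sides are equal and positive. Then $f|_E\in\mathcal F(E)$, and $f(t\theta)=\chi_{[0,R(\theta)]}(t)$ for almost every $(t,\theta)$. In the interior of its support $f|_E$ is positive and continuous, so it equals $1$ there. By upper semicontinuity $f|_E$ is the characteristic function of its support, which is a convex body in $E$. Since $R(\theta)>0$ on a set of positive measure, this body has points arbitrarily close to the origin, and so it contains the origin.
\end{proof}

The next theorem is the functional form of Theorem \ref{thm:main}. It gives the sharp constant in \cite[Theorem 5.2]{ABBC}, and it removes the hypothesis on the cover from \cite[Theorem 1.1]{AGM}.

\begin{thm}\label{thm:functional}
For every datum in $H$ and every $f\in\mathcal F(H)$,
\begin{equation}\label{eq:functional}
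\|f\|_\infty^{p-1}\int_Hf\geqslant\frac1{BL}\cdot\frac{\prod_{j=1}^m(d_j!)^{p_j}}{d!}\prod_{j=1}^m\left(\int_{H_j}f\right)^{p_j}.
\end{equation}
If the datum comes from a basis and a cover, equality holds if and only if $f=\|f\|_\infty\chi_C$ for a convex body $C$ that splits.
\end{thm}

\begin{proof}
By homogeneity assume that $\|f\|_\infty=1$. Lemma \ref{lem:Ball}, inequality \eqref{eq:global} and Lemma \ref{lem:sections} give
\begin{equation}\label{eq:chain}
\int_Hf=|B_f|\geqslant\kappa\prod_{j=1}^m|B_f\cap H_j|^{p_j}\geqslant\kappa\prod_{j=1}^m\left(\int_{H_j}f\right)^{p_j},
\end{equation}
which is \eqref{eq:functional}.

Now let the datum come from a basis and a cover. A linear map taking an orthonormal basis of $H$ to $\{w_i\}_{i\in S}$ has Jacobian $|\wedge_{i\in S}w_i|$, and its Jacobian on the $j$-th coordinate subspace is $|\wedge_{i\in S_j}w_i|$. These factors make up $BL_2$. So we may assume that the basis is orthonormal and $BL=1$. Write $x_\alpha=P_{F_\alpha}x$. A convex body $C$ containing the origin splits if and only if
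\begin{equation}\label{eq:split}
\|x\|_C=\sum_{\alpha=1}^r\|x_\alpha\|_C\qquad\text{for all }x\in H,
\end{equation}
since the right side is the Minkowski functional of $\conv\bigcup_\alpha(C\cap F_\alpha)$. Put $V_\alpha=\int_{F_\alpha}e^{-\|x\|_C}dx$. If \eqref{eq:split} holds, then $d!\,|C|=\prod_\alpha V_\alpha$ and $d_j!\,|C\cap H_j|=\prod_{A_\alpha\subseteq S_j}V_\alpha$. The sets $S_j$ containing a given $A_\alpha$ have total weight $1$, so $\chi_C$ gives equality in \eqref{eq:functional}.

Conversely, suppose that $f$ gives equality. By \eqref{eq:chain} we have $|B_f\cap H_j|=\int_{H_j}f>0$ for every $j$. Lemma \ref{lem:sections} shows that $f|_{H_j}=\chi_{Q_j}$, where $Q_j$ is a convex body in $H_j$ containing the origin. Let $C=\conv\bigcup_jQ_j$, which is a convex body in $H$. Log-concavity gives $f\geqslant\chi_C$, and hence $C\cap H_j=Q_j$. By \eqref{eq:global},
$$
\int_Hf\geqslant|C|\geqslant\kappa\prod_{j=1}^m|Q_j|^{p_j}=\int_Hf.
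$$
So $f=\chi_C$, and $C$ gives equality in \eqref{eq:global}.

It remains to show that $C$ splits. When the origin is an interior point of $C$ this is proved in \cite{BKX,BFK}. The following version of that argument also covers boundary points. The function $e^{-\|\cdot\|_C}$ and its restrictions give equality in Theorem \ref{thm:Barthe}(i). By part (ii), its restriction to $H_j$ is almost everywhere a constant multiple of the product of its marginals on the subspaces $F_\alpha\subseteq H_j$. Each marginal agrees almost everywhere with a member of $\mathcal F(F_\alpha)$. Hence there are $e^{-u_\alpha}\in\mathcal F(F_\alpha)$, depending on $j$, with
$$
\|x\|_C=\sum_{A_\alpha\subseteq S_j}u_\alpha(x_\alpha)
$$
for almost every $x\in H_j$, and therefore for every $x\in H_j$. Taking $x=0$ shows that the numbers $u_\alpha(0)$ are finite with sum $0$. Taking $x\in F_\alpha$ then gives $\|x_\alpha\|_C=u_\alpha(x_\alpha)-u_\alpha(0)$. So the identity in \eqref{eq:split} holds on every $H_j$, and
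$$
\int_He^{-\|x\|_C}dx=\prod_{j=1}^m\Big(\prod_{A_\alpha\subseteq S_j}V_\alpha\Big)^{p_j}=\prod_{\alpha=1}^rV_\alpha=\int_He^{-\sum_\alpha\|x_\alpha\|_C}dx.
$$
Both integrands belong to $\mathcal F(H)$, and the first is at least the second by subadditivity. They therefore coincide, which is \eqref{eq:split}.
\end{proof}

\begin{rmk}
The chain \eqref{eq:chain} works with any constant for which \eqref{eq:global} holds. So for every datum, the best constant in \eqref{eq:functional} equals the best constant in \eqref{eq:global}.
\end{rmk}

By \eqref{eq:dictionary}, Theorem \ref{thm:functional} applied to $f_K$ is exactly \eqref{eq:general1}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Subsection \ref{subsec:reductions} it is enough to treat \eqref{eq:a}. Let $k=n-d$. To prove the inequality we may assume that $k\geqslant1$, since replacing $K$ by $K\times[0,1]\subseteq\R^{n+1}$, with the same $H$, changes neither side. Let $g=f_K^{1/k}$, let $g^*$ be given by Lemma \ref{lem:Steiner}, and let $f=(g^*)^k$. By \eqref{eq:dictionary},
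$$
\|f\|_\infty=M_K(H^\perp),\qquad\int_Hf=|K|,\qquad\int_{H_j}f\geqslant M_K(H_j\oplus H^\perp).
$$
Thus \eqref{eq:a} follows from \eqref{eq:functional}.

With sections through the origin on the right, \eqref{eq:a} is \eqref{eq:functional} for $f_K$. So equality holds if and only if $f_K$ is a multiple of $\chi_C$ for a body $C$ that splits. The bodies \eqref{eq:extremal} have this property, and in particular the constant is optimal.

Conversely, suppose that $f_K$ has this form. If $k=0$, then $K=C$. If $k\geqslant1$, then $C=P_HK$ and the fibres $K_x=(K-x)\cap H^\perp$, $x\in C$, all have the same positive volume. By convexity,
$$
K_{(1-\lambda)x+\lambda x'}\supseteq(1-\lambda)K_x+\lambda K_{x'},\qquad x,x'\in C,\quad0<\lambda<1.
$$
The Brunn-Minkowski inequality and its equality case show that the fibres are translates of each other and that this inclusion is an equality. Hence the centroid $c(x)$ of $K_x$ is an affine function of $x\in C$. Then \eqref{eq:extremal} holds with $L=K_0$ and $Tx=c(x)-c(0)$.
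\end{proof}

\section{Inequalities for centred convex bodies}\label{sec:centred}

In this section the maximum of the profile is replaced by a quotient of two consecutive moments, which Jensen's inequality controls at the centroid. For $h\colon(0,\infty)\to[0,\infty)$ and an integer $a\geqslant1$ put
$$
I_a(h)=\frac1{(a-1)!}\int_0^\infty y^{a-1}h(y)\,dy.
$$
The first inequality in the next lemma is well known (see \cite{Bor}). We obtain both from the sign change argument of Karlin and Novikoff \cite{KN}.

\begin{lemma}\label{lem:moments}
Let $h\colon(0,\infty)\to[0,\infty)$ be log-concave with $0<\int_0^\infty h<\infty$. For all integers $a\geqslant k\geqslant1$ and all real $p\geqslant1$,
\begin{align}
\label{eq:mom1}I_a(h)I_{a+2}(h)&\leqslant I_{a+1}(h)^2,\\
\label{eq:mom2}\big(p^{-k}I_k(h^{1/p})\big)^p&\leqslant I_a(h)\left(\frac{I_{a+1}(h)}{I_a(h)}\right)^{kp-a}.
\end{align}
\end{lemma}

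\begin{proof}
Let $b=I_a(h)/I_{a+1}(h)$, $c=b^aI_a(h)$ and $h_0(y)=ce^{-by}$. Since $I_i(h_0)=cb^{-i}$ for all $i$, the functions $h$ and $h_0$ have the same $I_a$ and the same $I_{a+1}$. Thus
\begin{equation}\label{eq:affine}
\int_0^\infty\ell\,(h-h_0)\,y^{a-1}dy=0\qquad\text{for every affine function }\ell.
\end{equation}
We claim that
\begin{equation}\label{eq:convex}
\int_0^\infty\varphi\,(h-h_0)\,y^{a-1}dy\leqslant0
\end{equation}
for every convex $\varphi\colon(0,\infty)\to[0,\infty)$ with $\int_0^\infty\varphi h_0y^{a-1}dy<\infty$.

The set $J=\{h>h_0\}$ is an interval, because $h/h_0$ is log-concave. If $J$ has measure zero, then \eqref{eq:affine} with $\ell=1$ gives $h=h_0$ almost everywhere, and the claim holds. Otherwise let $y_1<y_2$ be the endpoints of $J$. If $y_2=\infty$, then $(y-y_1)(h-h_0)$ is non-negative, and positive in the interior of $J$, which contradicts \eqref{eq:affine}. If $y_2<\infty$ and $y_1=0$, the same applies to $(y_2-y)(h-h_0)$. Hence $0<y_1<y_2<\infty$, and in particular the integral in \eqref{eq:convex} converges. Let $\ell$ be the affine function that agrees with $\varphi$ at $y_1$ and $y_2$. Then $\varphi\leqslant\ell$ on $[y_1,y_2]$ and $\varphi\geqslant\ell$ elsewhere, so $(\varphi-\ell)(h-h_0)\leqslant0$ everywhere. Together with \eqref{eq:affine}, this proves the claim.

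The choice $\varphi(y)=y^2$ gives $I_{a+2}(h)\leqslant cb^{-a-2}$, which is \eqref{eq:mom1}. Next, the concavity of $t\mapsto t^{1/p}$ gives
$$
y^{k-1}h^{1/p}\leqslant y^{k-1}h_0^{1/p}+\frac1p\,\varphi\,(h-h_0)\,y^{a-1},\qquad\text{where }\varphi(y)=y^{k-a}h_0(y)^{\frac1p-1}.
$$
Since $k\leqslant a$, this $\varphi$ is log-convex, hence convex. Also $\varphi h_0y^{a-1}=y^{k-1}h_0^{1/p}$ is integrable. By \eqref{eq:convex},
$$
I_k(h^{1/p})\leqslant I_k(h_0^{1/p})=c^{1/p}(p/b)^k.
$$
So the left side of \eqref{eq:mom2} is at most $cb^{-kp}=I_a(h)b^{a-kp}$, as required.
\end{proof}

\begin{thm}\label{thm:profile}
Fix a datum in $H$ and an integer $k\geqslant1$. Let $g$ be a profile whose base contains the origin, and let
$$
\mu=\frac{k+d+1}{k+1}\cdot\frac{\int_Hg^{k+1}}{\int_Hg^k}.
$$
Then
\begin{equation}\label{eq:profile}
\mu^{k(p-1)}\,\frac{(k+d)!}{k!}\int_Hg^k\geqslant\frac1{BL}\prod_{j=1}^m\left(\frac{(k+d_j)!}{k!}\int_{H_j}g^k\right)^{p_j}.
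\end{equation}
\end{thm}

\begin{proof}
The convex body $D_g$ contains the origin. Let $N\colon H\times\R\to[0,\infty]$ be its Minkowski functional. For $x\in H$, $y>0$ and integers $a\geqslant1$ put
$$
h_x(y)=e^{-N(x,y)},\qquad G_a(x)=I_a(h_x),\qquad\Phi_a=\int_HG_a.
$$
We have $e^{-N}=\int_0^\infty e^{-s}\chi_{sD_g}\,ds$. So, for a subspace $E\subseteq H$ of dimension $l$, scaling gives
\begin{equation}\label{eq:G}
\int_EG_a=\int_0^\infty e^{-s}s^{a+l}\,ds\int_E\int_0^{g(x)}\frac{y^{a-1}}{(a-1)!}\,dy\,dx=\frac{(a+l)!}{a!}\int_Eg^a.
\end{equation}
In particular $\mu=\Phi_{k+1}/\Phi_k$.

The function $y^{k-1}e^{-N(x,y)}$ is log-concave on $H\times(0,\infty)$, so $G_k$ is log-concave. Hence $G_k(x/p)^p\geqslant\prod_jG_k(x_j)^{p_j}$ whenever $x=\sum_jp_jx_j$. Theorem \ref{thm:Barthe}(i) yields
\begin{equation}\label{eq:step1}
\frac1{BL}\prod_{j=1}^m\left(\int_{H_j}G_k\right)^{p_j}\leqslant\int_HG_k(x/p)^p\,dx.
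\end{equation}

Write $kp=a+\vartheta$, with $a$ an integer and $0\leqslant\vartheta<1$; then $a\geqslant k$. Since $N(x/p,y)=N(x,py)/p$, a change of variable gives $G_k(x/p)=p^{-k}I_k(h_x^{1/p})$. By \eqref{eq:mom2},
$$
G_k(x/p)^p\leqslant G_a(x)^{1-\vartheta}G_{a+1}(x)^\vartheta.
$$
(If $h_x=0$ almost everywhere, the left side vanishes.) H\"older's inequality now gives
\begin{equation}\label{eq:step2}
\int_HG_k(x/p)^p\,dx\leqslant\Phi_a^{1-\vartheta}\Phi_{a+1}^\vartheta.
\end{equation}

Finally, $\Phi_i=I_i(W)$ for the log-concave function $W(y)=\int_He^{-N(x,y)}dx$. By \eqref{eq:mom1} the quotients $\Phi_{i+1}/\Phi_i$ are non-increasing, so $\Phi_i\leqslant\Phi_k\mu^{i-k}$ for all $i\geqslant k$. Therefore
\begin{equation}\label{eq:step3}
\Phi_a^{1-\vartheta}\Phi_{a+1}^\vartheta\leqslant\Phi_k\,\mu^{a+\vartheta-k}=\Phi_k\,\mu^{k(p-1)}.
\end{equation}
In view of \eqref{eq:G}, inequalities \eqref{eq:step1}, \eqref{eq:step2} and \eqref{eq:step3} prove \eqref{eq:profile}.
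\end{proof}

The use of Jensen's inequality in the next proof goes back to Fradelizi \cite{F}. See \cite{FMW} for its combination with the log-concavity of moments.

\begin{proof}[Proof of Theorem \ref{thm:centred} and of \eqref{eq:general2}]
Let $k=n-d$. If $k=0$, then \eqref{eq:centred} and \eqref{eq:general2} coincide with \eqref{eq:a} and \eqref{eq:general1}. Suppose that $k\geqslant1$ and let $g=f_K^{1/k}$. Since $K$ is centred, the probability measure $g^k\,dx/|K|$ on $P_HK$ has its barycentre at the origin. As $g$ is concave on $P_HK$, Jensen's inequality gives $\int_Hg^{k+1}/\int_Hg^k\leqslant g(0)$. Thus
$$
\mu^k\leqslant\left(\frac{n+1}{k+1}\right)^k|K\cap H^\perp|.
$$
Inserting this in \eqref{eq:profile} and using \eqref{eq:dictionary}, we obtain \eqref{eq:general2}. If the datum comes from a basis and a cover, we apply \eqref{eq:profile} to the profile $g^*$ of Lemma \ref{lem:Steiner} instead. This changes neither $\mu$ nor $\int_Hg^k$, while $\int_{H_j}(g^*)^k\geqslant M_K(H_j\oplus H^\perp)$. This proves \eqref{eq:centred}.

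To see that equality is attained, let $u_1,\dots,u_k$ be an orthonormal basis of $H^\perp$ and let
$$
\Delta=\conv\big(\{0\}\cup\{w_i:i\in S\}\cup\{u_1,\dots,u_k\}\big).
$$
Let $K$ be the centred translate of $\Delta$. In the basis formed by the $w_i$, $i\in S$, and the $u_i$, every coordinate of the centroid of $\Delta$ is $\frac1{n+1}$. Hence $K\cap H^\perp$ is a translate of $\frac{k+1}{n+1}(\Delta\cap H^\perp)$, and
\begin{gather*}
|K|=\frac{|\wedge_{i\in S}w_i|}{n!},\qquad|K\cap H^\perp|=\frac1{k!}\left(\frac{k+1}{n+1}\right)^k,\\
M_K(H_j\oplus H^\perp)\geqslant|\Delta\cap(H_j\oplus H^\perp)|=\frac{|\wedge_{i\in S_j}w_i|}{(k+d_j)!}.
\end{gather*}
So the left side of \eqref{eq:centred} is at most the right side, and equality holds.

Next, for any centred $K$, apply \eqref{eq:centred} to $K\times[-\frac12,\frac12]^l\subseteq\R^{n+l}$ with the same $H$. None of the volumes change, and the constant becomes $\gamma_{k+l}$. Since $\sum_jp_jd_j=d$,
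$$
\gamma_l=\left(1+\frac d{l+1}\right)^{-l(p-1)}\frac{\prod_{j=1}^m\big((l+d_j)!/l!\big)^{p_j}}{(l+d)!/l!}\longrightarrow e^{-d(p-1)}\qquad\text{as }l\to\infty.
$$
So \eqref{eq:centred} holds with $e^{-d(p-1)}$ in place of $\gamma_{n-d}$. The two operations of Subsection \ref{subsec:reductions} that lead from \eqref{eq:a} to \eqref{eq:d} turn this inequality into \eqref{eq:centredfree}.
\end{proof}

The maximal sections of the simplex above are faces, and they miss the centroid. We finish by showing that, for covers with a bounded number of sets, requiring all the sections to pass through the centroid improves the constant $e^{-d(p-1)}$ by at most a power of $d$. Any cover with rational weights can be brought to the form assumed below by repeating sets and dividing their weights.

\begin{proposition}\label{prop:rate}
Let $H=\R^d$ with its standard basis, and suppose that $p_jd_j=d/m$ for all $j$. Let $c$ be the largest constant such that
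$$
|K\cap H^\perp|^{p-1}|K|\geqslant c\prod_{j=1}^m|K\cap(H_j\oplus H^\perp)|^{p_j}
$$
for all $n\geqslant d$ and all centred convex bodies $K\subseteq\R^n$. Then
$$
e^{-d(p-1)}\leqslant c\leqslant\big(e\,d^{m-1}\big)^p\,e^{-d(p-1)}.
$$
\end{proposition}

\begin{proof}
The lower bound is part of Theorem \ref{thm:centred}. For the upper bound, let $\Lambda\subseteq\R^{m-1}$ be a simplex of volume $1$, with barycentric coordinates $\lambda_1(t),\dots,\lambda_m(t)$, and put
$$
z(t)=\sum_{j=1}^m\lambda_j(t)\,\frac d{d_j}\sum_{i\in S_j}e_i\in\R^d,\qquad t\in\Lambda.
$$
The coordinates of $z(t)$ are non-negative and have sum $d$. Since $d/d_j=mp_j$, the mean of $z$ over $\Lambda$ is $(1,\dots,1)$. Let $l\geqslant1$ and $q=d+l$. The simplex $\Delta=\{u\in[0,\infty)^q:\sum_iu_i\leqslant q+1\}$ has centroid $(1,\dots,1)$. Define
$$
K=\{(x,y,t)\in\R^d\times\R^l\times\Lambda:(x+z(t),y)\in\Delta\}.
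$$
This is an affine image of $\Delta\times\Lambda$, and its centroid lies in $H^\perp$. Translating $K$ along $H^\perp$ to centre it changes none of the volumes involved. We have
$$
|K|=\frac{(q+1)^q}{q!},\qquad|K\cap H^\perp|=\frac{(l+1)^l}{l!}.
$$
Let $s_j(t)$ be the sum of the coordinates of $z(t)$ outside $S_j$. Then $s_j(t)\leqslant d(1-\lambda_j(t))$. So $s_j\leqslant1$ on the set $\{\lambda_j\geqslant1-1/d\}$, which has volume $d^{1-m}$. Hence
$$
|K\cap(H_j\oplus H^\perp)|=\int_\Lambda\frac{(q+1-s_j(t))^{l+d_j}}{(l+d_j)!}\,dt\geqslant\frac{d^{1-m}q^{l+d_j}}{(l+d_j)!}\geqslant\frac{(q+1)^{l+d_j}}{e\,d^{m-1}(l+d_j)!}.
$$
It follows that $c\leqslant(e\,d^{m-1})^p\gamma_l$. Letting $l\to\infty$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGM} L. J. Al\'ias, B. Gonz\'alez Merino and B. Mar\'in Gimeno, \emph{On local Liakopoulos-Meyer type inequalities and their functional counterparts}, arXiv:2512.02761.

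\bibitem{AAGJV} D. Alonso-Guti\'errez, S. Artstein-Avidan, B. Gonz\'alez Merino, C. H. Jim\'enez and R. Villa, \emph{Rogers-Shephard and local Loomis-Whitney type inequalities}, Math. Ann. 374 (2019), 1719--1771.

\bibitem{ABBC} D. Alonso-Guti\'errez, J. Bernu\'es, S. Brazitikos and A. Carbery, \emph{On affine invariant and local Loomis-Whitney type inequalities}, J. London Math. Soc. (2) 103 (2021), 1377--1401; arXiv:2002.05794.

\bibitem{Ball} K. Ball, \emph{Logarithmically concave functions and sections of convex sets in $\R^n$}, Studia Math. 88 (1988), 69--84.

\bibitem{Bar} F. Barthe, \emph{On a reverse form of the Brascamp-Lieb inequality}, Invent. Math. 134 (1998), 335--361.

\bibitem{BT} B. Bollob\'as and A. Thomason, \emph{Projections of bodies and hereditary properties of hypergraphs}, Bull. London Math. Soc. 27 (1995), 417--424.

\bibitem{Bor} C. Borell, \emph{Complements of Lyapunov's inequality}, Math. Ann. 205 (1973), 323--331.

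\bibitem{BFK} K. J. B\"or\"oczky, F. Fodor and P. Kalantzopoulos, \emph{Equality in Liakopoulos's generalized dual Loomis-Whitney inequality via Barthe's Reverse Brascamp-Lieb inequality}, Anal. Math. (2025); arXiv:2507.13462.

\bibitem{BKX} K. J. B\"or\"oczky, P. Kalantzopoulos and D. Xi, \emph{The case of equality in geometric instances of Barthe's reverse Brascamp-Lieb inequality}, Geometric Aspects of Functional Analysis, Lecture Notes in Math. 2327, Springer, 2023; arXiv:2203.01428.

\bibitem{BGL} S. Brazitikos, A. Giannopoulos and D.-M. Liakopoulos, \emph{Uniform cover inequalities for the volume of coordinate sections and projections of convex bodies}, Adv. Geom. 18 (2018), 345--354.

\bibitem{BGVV} S. Brazitikos, A. Giannopoulos, P. Valettas and B.-H. Vritsiou, \emph{Geometry of isotropic convex bodies}, Math. Surveys Monogr. 196, Amer. Math. Soc., 2014.

\bibitem{F} M. Fradelizi, \emph{Sections of convex bodies through their centroid}, Arch. Math. 69 (1997), 515--522.

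\bibitem{FMW} M. Fradelizi, M. Madiman and L. Wang, \emph{Optimal concentration of information content for log-concave densities}, High Dimensional Probability VII, Progr. Probab. 71, Birkh\"auser, 2016, 45--60.

\bibitem{KN} S. Karlin and A. Novikoff, \emph{Generalized convex inequalities}, Pacific J. Math. 13 (1963), 1251--1279.

\bibitem{L} D.-M. Liakopoulos, \emph{Reverse Brascamp-Lieb inequality and the dual Bollob\'as-Thomason inequality}, Arch. Math. 112 (2019), 293--304.

\bibitem{LW} L. H. Loomis and H. Whitney, \emph{An inequality related to the isoperimetric inequality}, Bull. Amer. Math. Soc. 55 (1949), 961--962.

\bibitem{M} M. Meyer, \emph{A volume inequality concerning sections of convex sets}, Bull. London Math. Soc. 20 (1988), 151--155.

\bibitem{MP} V. D. Milman and A. Pajor, \emph{Isotropic position and inertia ellipsoids and zonoids of the unit ball of a normed $n$-dimensional space}, Geometric Aspects of Functional Analysis, Lecture Notes in Math. 1376, Springer, 1989, 64--104.

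\end{thebibliography}

\end{document}
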